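# Large deviations for the partial transpose of a random quantum state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that a random quantum state has a positive partial transpose (PPT). For the uniform measure on the states of $\mathbb C^d\otimes\mathbb C^d$, we show that it equals $\exp(-(\kappa+o(1))d^4)$ with an explicit constant $\kappa=0.1340\ldots$. This proves a conjecture of Aubrun in sharp form and determines the asymptotic volume radius of the set of PPT states. More generally, we find the joint rate function of the smallest eigenvalues of any family of partial transposes of a multipartite induced state of full rank.

The proof adapts the log-concavity and deconvolution scheme of Das, Liao and Mucciconi. Each spectral constraint receives its own Gaussian shift, and log-concavity removes the shifts with an error that is uniform in the dimension. We solve the smoothed model by showing that the Hessians of the different constraints are asymptotically free along the Langevin dynamics.

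## 1. Introduction

### 1.1. The Model and Main Results

Every separable quantum state has a positive partial transpose [Pe, HHH], and this is the standard computable test for entanglement. The question of which fraction of all states passes the test goes back to Życzkowski, Horodecki, Sanpera and Lewenstein [ZHSL]. For two qubits, with Lebesgue measure, the answer is $8/33$ [HK]. On $\mathbb C^d\otimes\mathbb C^d$, Aubrun and Szarek [AS06] showed that the fraction is at least $e^{-Cd^4}$. Aubrun [Au] showed that it tends to zero and conjectured that it is at most $e^{-c_0d^4}$ for some $c_0>0$. We prove this conjecture and compute the exponent.

#### 1.1.1. The model

Fix $k\ge2$ and consider $\mathbb C^{d_1}\otimes\cdots\otimes\mathbb C^{d_k}$, of dimension $N=d_1\cdots d_k$. Throughout, $N\to\infty$ means that $\min_id_i\to\infty$. No relation between the $d_i$ is assumed.

For $S\subset[k]$, let $A^S$ be the matrix obtained from $A$ by transposing the tensor factors in $S$. Since $A^S$ and $A^{S^c}$ have the same spectrum, we fix a family $\mathcal S$ of $m$ distinct subsets of $\{2,\dots,k\}$, with $\varnothing\in\mathcal S$. We write $\mathcal S^*=\mathcal S\setminus\{\varnothing\}$. The bipartite problem is $k=m=2$, and $m=2^{k-1}$ corresponds to all cuts.

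**Definition 1.1.** A *state* is a positive semidefinite matrix of trace one. For $s\ge N$, the *induced measure* $\mathbb P_s$ is the law on states with density proportional to $(\det\rho)^{s-N}$.

This is the law of the reduced state of a uniform pure state on $\mathbb C^N\otimes\mathbb C^s$ [ZS]. The measure $\mathbb P_N$ is the normalized Lebesgue, or Hilbert–Schmidt, measure.

#### 1.1.2. Main results

When $s/N\to c$, the spectrum of a partial transpose of $N\rho$ fills the interval $[1-2/\sqrt c,\,1+2/\sqrt c]$ [Au, FS]. Pushing its left edge inward moves a positive fraction of the eigenvalues, so the expected speed is $N^2$.

**Theorem 1.2 (Volume of PPT states).** *Let $m\ge2$ and let $\theta$ be the unique solution in $(0,1)$ of $m\theta^2(2-\theta)=1$. Then*
$$-\lim_{N\to\infty}\frac1{N^2}\log\mathbb P_N\big(\rho^S\succeq0\text{ for all }S\in\mathcal S\big)=\kappa_m,$$
*where*
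$$\kappa_m=\frac{m-1}2\log(1+\theta-\theta^2)+\log(2-\theta)-\frac{m\theta}2+\frac{3m\theta^2}4-\frac14>0 .\tag{1.1}$$

**Theorem 1.3 (Large deviations of the smallest eigenvalues).** *Let $m\ge 2$, $s\ge N$ and $s/N\to c\in[1,\infty)$. For every $x\in(-\infty,1)^{\mathcal S^*}$,*
$$-\lim_{N\to\infty}\frac1{N^2}\log\mathbb P_s\big(\lambda_{\min}(N\rho^S)\ge x_S\text{ for all }S\in\mathcal S^*\big)=\Phi_c(x),$$
*where, with $\mathcal R_c$ and $\Psi$ as in Section 1.1.3,*
$$\Phi_c(x)=\inf_{v>0}\Big\{\mathcal R_c(v)+\sum_{S\in\mathcal S^*}\Psi\Big(\frac{1-x_S}{\sqrt v}\Big)\Big\}.\tag{1.2}$$
*The function $\Phi_c$ is finite and convex. It vanishes if and only if $\max_Sx_S\le1-2/\sqrt c$.*

**Remark 1.4.**

1. For $m=2$ we have $\theta=0.5969\ldots$ and $\kappa_2=0.1340\ldots$. The PPT probability is less than one for each fixed $d\ge2$, so Aubrun's conjecture follows.
2. The set of all states has volume radius $(e^{-1/4}+o(1))N^{-1/2}$ [AS17]. Hence the PPT states of $\mathbb C^d\otimes\mathbb C^d$ have volume radius $(e^{-1/4-\kappa_2}+o(1))/d$, where $e^{-1/4-\kappa_2}=0.681\ldots$.
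3. Taking $x=0$ gives the exact decay of the PPT probability for all $1\le c<4$, that is, up to the threshold found in [Au].

#### 1.1.3. Description of the rate functions

Let $\mathcal M_v$ be the set of centered probability measures on $\mathbb R$ with second moment at most $v$. Put
$$\Sigma(\mu)=\iint\log|u-u'|\,\mu(du)\mu(du'),\qquad E_f(v)=\inf_{\mu\in\mathcal M_v}\Big\{\int f\,d\mu-\Sigma(\mu)\Big\}.$$
Let $w_\ell$ equal $0$ on $[-\ell,\infty)$ and $+\infty$ elsewhere. Set $g_1=w_1$. For $c>1$, set $g_c(u)=(c-1)(u-\log(1+u))$ if $u>-1$ and $g_c(u)=+\infty$ otherwise. Define
$$\mathcal R_c(v)=E_{g_c}(v)-\inf_{v'>0}E_{g_c}(v').$$

The map $\theta\mapsto y(\theta)=(2-\theta)/\sqrt{1+\theta-\theta^2}$ decreases from $2$ to $1$ on $[0,1]$. Define
$$\Psi(y)=\begin{cases}0,&y\ge2,\\ \frac12\log(1+\theta-\theta^2)-\frac\theta2+\frac{3\theta^2}4,&y=y(\theta)\in[1,2],\\ \frac14-\log y,&0<y\le1.\end{cases}\tag{1.3}$$

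Both theorems come from one free energy formula. Write $N\rho=I+X$, where $X$ lies in the space $\mathbb H$ of traceless Hermitian matrices. Normalize Lebesgue measure on $\mathbb H$ by $\int e^{-\frac N2\operatorname{tr}X^2}dX=1$. For $\mathbf f=(f_S)_{S\in\mathcal S}$ set
$$Z_N(\mathbf f)=\int_{\mathbb H}\exp\Big(-N\sum_{S\in\mathcal S}\operatorname{tr}f_S(X^S)\Big)dX,\qquad F_N(\mathbf f)=-\frac1{N^2}\log Z_N(\mathbf f),$$
$$\mathcal F(\mathbf f)=\inf_{v>0}\Big\{\sum_{S\in\mathcal S}E_{f_S}(v)+\frac{m-1}2\log v\Big\}-\frac{m+2}4.\tag{1.4}$$

We call $\mathbf f$ *admissible* if each $f_S:\mathbb R\to[0,\infty]$ is convex, lower semicontinuous, finite near $0$ and zero at $0$, and if $f_\varnothing=+\infty$ on $(-\infty,-1)$.

**Theorem 1.5.** *For $m\ge1$ and every admissible $\mathbf f$, the number $\mathcal F(\mathbf f)$ is finite and $F_N(\mathbf f)\to\mathcal F(\mathbf f)$.*

### 1.2. Proof Ideas

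#### 1.2.1. Deconvolution

For the $q$-deformed polynuclear growth, Das, Liao and Mucciconi [DLM23] first compute the rate function of the height plus a random shift with Gaussian tails. This turns out to be the Moreau envelope of the desired rate function. Log-concavity of Schur polynomials then gives convexity and equicontinuity before the limit, which lets them remove the shift. We follow this plan, with Prékopa's theorem as the source of log-concavity.

The step is needed for the following reason. If the hard walls are replaced by their Moreau envelopes, a typical $X$ is close in Hilbert–Schmidt norm to each constraint set. This does not show that $X$ is close to their intersection, because repairing one constraint may damage another. We therefore shift the constraints by *independent* GUE matrices, so that they can be treated one at a time. Log-concavity and local unitary invariance reduce the matrix shifts to scalar ones, whose effect is uniformly small.

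#### 1.2.2. The smoothed model

Unlike in [DLM23], the smoothed model has no known exact formula. Its Schwinger–Dyson equations contain the mixed traces $\operatorname{tr}[\phi(X^S)^S\psi(X^T)^T]$ and do not close. We express these traces as time integrals along the linearized Langevin flow. The Hessians of the $m$ potentials are operators on a space of dimension $N^2$, and we show that they are asymptotically free. It follows that only the affine parts of $\phi$ and $\psi$ contribute. The $m$ spectra then interact only through their common variance $v$, which explains (1.4).

### 1.3. Comparison with other results

#### 1.3.1. Random states

The typical spectrum of a partial transpose was found in [Au, BN, FS], and freeness of partial transposes in [MP]. These works concern the unconditioned measure. To our knowledge, the best earlier estimates in the bipartite case of Theorem 1.2 were the lower bound $e^{-CN^2}$ of [AS06] and an upper bound at speed $N$ in [Au]. The one-matrix problems behind $\Psi$ and $\mathcal R_c$ appear in work on Coulomb gases with a wall [DM] and on the purity of random states [FMPPS, NMV].

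#### 1.3.2. Large deviations and convex matrix models

For unitarily invariant ensembles, large deviations at speed $N^2$ follow from the joint eigenvalue density [BAG, DM]. For the largest eigenvalue of non-invariant or multi-matrix models, [CDG, GHR] treat deviations at speed $N$. Log-concavity has been used for other solvable models in [DLM24, BKM].

Several of our tools come from elsewhere:

- Approximating a convex matrix model through its Langevin dynamics follows [GS, Je].
- Lemma 3.2 is close to the tensor models for $\varepsilon$-freeness in [CC].
- The vanishing of Boolean cumulants in Section 3.3 is known [FMNS], as is its link with subordination [LS].
- The shape of (1.4) resembles the expectation consistent approximation of [OW] and the tree-like gluing of planar graphs in the formal tensor models of [BDR].

### 1.4. Further Directions

The proof uses $s\ge N$ for log-concavity and $\min_id_i\to\infty$ for freeness. It does not cover singular states or tensor factors of fixed dimension. It also gives no information on corrections to the leading order.

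### Organization

Section 2 contains the deconvolution estimates. Section 3 proves the factorization of mixed traces, and Section 4 computes the smoothed free energy. The main theorems are proved in Section 5.

### Notation and Conventions

We write $\tau=N^{-1}\operatorname{tr}$ and $\Pi A=A-\tau(A)I$. Hermitian matrices carry the inner product $\langle A,B\rangle=N\operatorname{tr}AB$, with norm $|A|$. A GUE matrix is a standard Gaussian vector for this inner product. Partial transposes preserve $\tau$ and $\langle\cdot,\cdot\rangle$, hence also the GUE law. A *local unitary* is a product $U_1\otimes\cdots\otimes U_k$ of unitaries.

The operator norm is $\|A\|$. For random $A$ we put $\|A\|_p=(\mathbb E\,\tau((A^*A)^{p/2}))^{1/p}$. The empirical spectral measure is $\mu_A$, and $W_2$ is the quadratic Wasserstein distance. The Gibbs measure with partition function $Z_N(\mathbf f)$ is $\pi_{\mathbf f}$. It is invariant under conjugation by local unitaries. Constants $C$ do not depend on the $d_i$.

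We use three standard facts about $\Sigma$ [AGZ, Section 2.6].

- **(Σ1)** If $\mu,\nu$ have finite second moments and finite $\Sigma$, then $\Sigma(\mu)+\Sigma(\nu)\le2\iint\log|u-u'|\,d\mu\,d\nu$, with equality only if $\mu=\nu$.
- **(Σ2)** $\Sigma$ is upper semicontinuous on the weakly compact set $\mathcal M_v$.
- **(Σ3)** $\Sigma\le\frac12\log v-\frac14$ on $\mathcal M_v$, with equality for the semicircle law of variance $v$.

## 2. Log-concavity and deconvolution

Here we reduce Theorem 1.5 to smooth, strongly convex potentials. Section 2.1 bounds the effect of a deterministic shift. Section 2.2 removes Gaussian shifts, and Section 2.3 removes a weak quadratic confinement. Fix an admissible $\mathbf f$, and $r>0$ such that $f_S\le1$ on $[-r,r]$ for all $S$.

### 2.1. An equicontinuity estimate

Prékopa's theorem [Pr] states that marginals of log-concave functions are log-concave. We combine it with an invariant form of Anderson's inequality (compare [Mu]). Let $p$ be a log-concave function of a tuple $\mathbf A=(A_S)$ of Hermitian matrices, invariant under simultaneous conjugation by local unitaries. Then
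$$p(\mathbf A)\le p\big((\tau(A_S)I)_S\big).\tag{2.1}$$
Indeed, the average of $UAU^*$ over the $N^2$ tensor products $U$ of generalized Pauli matrices is $\tau(A)I$.

**Lemma 2.1.** *Let $p(\mathbf A)=\int_{\mathbb H}\prod_Se^{-N\operatorname{tr}f_S((X+A_S)^S)}dX$. Then*
$$p(\mathbf A)\le\exp\Big(\frac{m+1}rN^2\max_S|\tau(A_S)|\Big)Z_N(\mathbf f).$$

*Proof.* The map $A\mapsto\operatorname{tr}f(A)$ is convex when $f$ is, so $p$ is log-concave. If $U$ is a local unitary, then $(UAU^*)^S=U_SA^SU_S^*$, where $U_S$ is obtained by taking the complex conjugate of the factors in $S$. Thus $p$ is invariant, and by (2.1) we may assume $A_S=a_SI$.

Let $\delta=\max_S|a_S|/r$, which we may assume positive, and let $\lambda=(1+\delta)^{-1}$. By convexity,
$$f_S(\lambda u)\le\lambda f_S(u+a_S)+(1-\lambda)f_S(-a_S/\delta)\le f_S(u+a_S)+\delta .$$
The substitution $X\mapsto\lambda X$ gives $p(\mathbf A)\le e^{m\delta N^2}(1+\delta)^{N^2}Z_N(\mathbf f)$. ∎

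### 2.2. Removing the Gaussian shifts

The Moreau envelope of $f$ is
$$M_\varepsilon f(u)=\min_y\Big\{f(y)+\frac{(u-y)^2}{2\varepsilon^2}\Big\}.$$
It is convex, its derivative is $\varepsilon^{-2}$-Lipschitz, and it increases to $f$ as $\varepsilon\downarrow0$.

**Proposition 2.2.** *There is $C=C(m,r)$ such that, for $\varepsilon\le r/6$ and all large $N$,*
$$F_N(M_\varepsilon\mathbf f)\le F_N(\mathbf f)\le F_N(M_\varepsilon\mathbf f)+C\varepsilon+CN^{-2}.$$

*Proof.* The first inequality holds because $M_\varepsilon f\le f$. For the second, let $\mathbf G=(G_S)$ be independent GUE matrices. Each $\tau(G_S)$ is Gaussian with variance $N^{-2}$, so Lemma 2.1 gives
$$\mathbb E\,p(\varepsilon\mathbf G)\le2m\,e^{C\varepsilon^2N^2}Z_N(\mathbf f).\tag{2.2}$$

We now bound the left side from below. Put $\lambda=1-3\varepsilon/r\ge\frac12$. Fix $f=f_S$ and a Hermitian matrix $A$. Let $Y$ be the function of $A$ for which
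$$N\operatorname{tr}M_\varepsilon f(A)=N\operatorname{tr}f(Y)+\frac{|A-Y|^2}{2\varepsilon^2}.$$
Translating a GUE matrix $G$ by $D=\lambda(Y-A)/\varepsilon$ gives
$$\mathbb E\,e^{-N\operatorname{tr}f(\lambda A+\varepsilon G)}=e^{-|D|^2/2}\,\mathbb E\big[e^{-\langle G,D\rangle}e^{-N\operatorname{tr}f(\lambda Y+\varepsilon G)}\big].$$

If $\|G\|\le3$, the ordered eigenvalues of $\lambda Y+\varepsilon G$ and $\lambda Y$ differ by at most $(1-\lambda)r$. Convexity then gives $\operatorname{tr}f(\lambda Y+\varepsilon G)\le\operatorname{tr}f(Y)+(1-\lambda)N$. By the symmetry $G\mapsto-G$,
$$\mathbb E\big[e^{-\langle G,D\rangle};\|G\|\le3\big]\ge\mathbb P(\|G\|\le3)\ge\tfrac12$$
for large $N$. Therefore
$$\mathbb E\,e^{-N\operatorname{tr}f(\lambda A+\varepsilon G)}\ge\tfrac12e^{-(1-\lambda)N^2}e^{-N\operatorname{tr}M_\varepsilon f(A)}.$$

Apply this with $A=X^S$ and the independent GUE matrices $(G_S)^S$. Multiplying over $S$ and integrating in $X$ yields
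$$\mathbb E\,p(\varepsilon\mathbf G)\ge2^{-m}\lambda^{N^2}e^{-m(1-\lambda)N^2}Z_N(M_\varepsilon\mathbf f).$$
Comparison with (2.2) completes the proof. ∎

### 2.3. Removing the confinement

Write $\mathbf f^\eta=(f_S+\eta u^2)_S$. This tuple is again admissible.

**Proposition 2.3.** *For $\eta>0$, we have $F_N(\mathbf f)\le F_N(\mathbf f^\eta)\le F_N(\mathbf f)+C(m)\sqrt\eta$.*

*Proof.* The first inequality is clear. The measure $\pi_{\mathbf f}$ is carried by $K=\{X\in\mathbb H:X\succeq-I\}$. Elements of $K$ have trace norm at most $2N$, so
$$\mathbb E\sup_{X\in K}\langle G,X\rangle\le2N^2\,\mathbb E\|G\|\le CN^2 .$$
Sudakov's inequality [AS17, Chapter 6] states that $K$ can be covered by $\exp\big(C(\mathbb E\sup_K\langle G,\cdot\rangle)^2/\delta^2\big)$ balls of radius $\delta$. Thus $K$ is covered by $e^{CN^2/R^2}$ translates of $B=\{X\in\mathbb H:|X|\le NR\}$.

The function $A\mapsto\pi_{\mathbf f}(A+B)$ on $\mathbb H$ is log-concave and invariant. By (2.1) it is largest at $A=0$. Hence $\pi_{\mathbf f}(B)\ge e^{-CN^2/R^2}$, and
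$$Z_N(\mathbf f^\eta)\ge e^{-m\eta R^2N^2-CN^2/R^2}Z_N(\mathbf f).$$
Take $R^2=\eta^{-1/2}$. ∎

## 3. Mixed traces in the smoothed model

We call $\mathbf f$ *regular* if each $f_S$ is entire, real on $\mathbb R$, and satisfies $\gamma\le f_S''\le\gamma^{-1}$ on $\mathbb R$ for some $\gamma>0$. A *test function* is a smooth function $\mathbb R\to\mathbb R$ with bounded derivative. This section proves the following result.

**Proposition 3.1.** *Let $\mathbf f$ be regular and $X\sim\pi_{\mathbf f}$.*

*(a) There are centered measures $\mu_S$, $S\in\mathcal S$, with a common second moment $v$, such that $\mathbb E\,W_2(\mu_{X^S},\mu_S)^2\to0$.*

*(b) For distinct $S,T\in\mathcal S$ and test functions $\phi,\psi$, the limit*
$$\mathsf C_{S,T}(\phi,\psi)=\lim_{N\to\infty}\mathbb E\,\tau\big(\Pi[\phi(X^S)^S]\;\Pi[\psi(X^T)^T]\big)$$
*exists, and*
$$v\,\mathsf C_{S,T}(\phi,\psi)=\int u\phi(u)\,d\mu_S\int u\psi(u)\,d\mu_T .\tag{3.1}$$

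Section 3.1 proves freeness for polynomials in Gaussian matrices. Section 3.2 transfers it to the Langevin dynamics, and Section 3.3 deduces (3.1).

### 3.1. Polynomials in Gaussian matrices

For $S\subset[k]$, define the product $A\circ_SE=(A^SE^S)^S$. On product tensors it multiplies the $i$-th factors in the order $A_iE_i$ if $i\notin S$, and in the order $E_iA_i$ if $i\in S$.

Let $L_A^S$ be the operator $E\mapsto A\circ_SE$ on $M_N(\mathbb C)$. Under the isometry $E\mapsto E^S$, the operators $L_A^S$ and $L_A^{S^c}$ become left and right multiplication by $A^S$. In particular they commute. For random operators on $M_N(\mathbb C)$ put $\varphi_N=N^{-2}\,\mathbb E\operatorname{Tr}$, and let $\|\cdot\|_p$ denote the associated $L^p$ norms. Then
$$\|L_A^S\|_p=\|L_A^{S^c}\|_p=\|A^S\|_p.\tag{3.2}$$

Let $(B_t)_{t\in\mathbb R}$ be a standard Brownian motion in the Hermitian matrices. A *letter* is an increment of $B$ over a fixed interval. A *monomial* is $I$ or an iterated product of letters, using any of the products $\circ_S$. Let $\mathcal P$ be the span of the monomials, with coefficients independent of the $d_i$. For $S\in\mathcal S$, let $\mathcal B_S$ be the algebra generated by all $L_P^S$ and $L_P^{S^c}$ with $P\in\mathcal P$.

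**Lemma 3.2.**

*(a) The limit $\varphi=\lim\varphi_N$ exists on the algebra generated by the $\mathcal B_S$. The algebras $\mathcal B_S$, $S\in\mathcal S$, are free with respect to $\varphi$.*

*(b) If $P\in\mathcal P$ is Hermitian, the moments of $\mu_{P^S}$ converge in $L^2$ to those of a deterministic, compactly supported measure.*

*Proof.* For product tensors $A_j=\bigotimes_iA_{j,i}$ we have
$$N^{-2}\operatorname{Tr}\big(L^{T_1}_{A_1}\cdots L^{T_n}_{A_n}\big)=\prod_{i=1}^k\tau_i\Big(\overrightarrow{\prod_{j:\,i\notin T_j}}A_{j,i}\Big)\,\tau_i\Big(\overleftarrow{\prod_{j:\,i\in T_j}}A_{j,i}\Big),\tag{3.3}$$
where $\tau_i$ is the normalized trace on the $i$-th factor.

Now let the $A_j$ be monomials, and call $T_j$ the *type* of the letters in $A_j$. The left side of (3.3) is multilinear in the letters. For two letters, $\mathbb E[G\otimes G']$ is a fixed constant times $\bigotimes_i(d_i^{-1}\mathrm{Flip}_i)$. Wick's formula therefore expresses $\varphi_N$ as a sum over pairings of the letters. The weight of a pairing is the product of these constants and one factor for each $i$.

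The $i$-th factor is the weight of the pairing in a product of two normalized traces of $d_i\times d_i$ GUE matrices. By the genus expansion, it equals $1$ if the pairing does not join the two traces and is noncrossing in each. Otherwise it is at most $d_i^{-2}$. Call a pairing *planar* if the first case holds for every $i$. Then $\varphi$ exists and is the weighted sum over planar pairings.

Planar pairings have two properties.

1. Paired letters have the same type. Otherwise they lie in different traces for some $i$.
2. Two pairs whose types are not complementary lie in a common trace for some $i$, and do not cross there.

Let $b_j$ be a product of operators $L^{S_j}_A$ and $L^{S_j^c}_A$ with monomials $A$, where $S_j\in\mathcal S$ and $S_j\ne S_{j+1}$. The letters of $b_j$ form an interval in each trace of (3.3). Hence the planar pairings in which $b_j$ is paired within itself factor into a planar pairing of $b_j$ and one of the rest. By inclusion–exclusion, $\varphi\big(\prod_j(b_j-\varphi(b_j))\big)$ is the sum over planar pairings in which every $b_j$ is joined to some other $b_l$.

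Suppose such a pairing exists. Choose a pair joining $b_j$ and $b_{j'}$ with $j'-j>0$ minimal. Types coming from different members of $\mathcal S$ are neither equal nor complementary, because no member contains $1$. By property 1 we have $j'>j+1$, and $b_{j+1}$ is joined to neither $b_j$ nor $b_{j'}$. By minimality, it is joined to some $b_l$ with $l\notin[j,j']$. These two pairs violate property 2. The sum is therefore empty, which proves (a).

For (b), let $Q=((P^S)^p)^S\in\mathcal P$. The $p$-th moment of $\mu_{P^S}$ is $\tau(Q)$, and
$$\mathbb E\,\tau(Q)=\varphi_N(L_Q^\varnothing),\qquad\mathbb E\,\tau(Q)^2=\varphi_N(L_Q^\varnothing L_Q^{[k]}).$$
By property 1 the second limit is the square of the first. There are at most $2^n$ noncrossing pairings of $n$ letters, so the first limit is at most $C(P)^p$ in absolute value. ∎

### 3.2. The Langevin dynamics

Call a sequence of random Hermitian matrices $A$ *approximable* if for each $\delta>0$ there is a Hermitian $P\in\mathcal P$ with $\limsup_N\|A-P\|_2\le\delta$. These sequences form a real vector space, which is closed for the seminorm $\limsup_N\|\cdot\|_2$.

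**Lemma 3.3.** *Let $A$ be approximable and $S\in\mathcal S$.*

*(a) There is a deterministic $\mu$ with $\mathbb E\,W_2(\mu_{A^S},\mu)^2\to0$.*

*(b) $\Pi A$ is approximable, and so is $\phi(A^S)^S$ for every Lipschitz $\phi:\mathbb R\to\mathbb R$.*

*(c) Let $J:\mathbb R^2\to\mathbb R$ be bounded and continuous. For all $p<\infty$ and $\delta>0$ there is $b\in\mathcal B_S$ with $\limsup_N\|J(L_A^S,L_A^{S^c})-b\|_p\le\delta$.*

*Proof.* Part (a) holds on $\mathcal P$ by Lemma 3.2(b). It extends to $A$ by the Hoffman–Wielandt inequality and completeness of $W_2$. In particular $\tau(A)$ converges in $L^2$ to a constant, so $\Pi A$ is approximable.

Let $P$ approximate $A$. Then $\|\phi(A^S)-\phi(P^S)\|_2\le\operatorname{Lip}(\phi)\|A-P\|_2$. If $\phi$ is bounded, interpolation makes this difference small in any given $\|\cdot\|_p$ as well.

Choose a real polynomial $\chi$ within $\delta$ of $\phi$ on the limiting support of $\mu_{P^S}$. Convergence of all moments gives $\limsup_N\|\phi(P^S)-\chi(P^S)\|_p\le\delta$. Since $\chi(P^S)^S\in\mathcal P$, part (b) follows.

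By (3.2) and Hölder's inequality, the same estimates prove (c) for $J(u,u')=\phi_1(u)\phi_2(u')$ with $\phi_1,\phi_2$ bounded and Lipschitz. The joint spectral measure of $(L_A^S,L_A^{S^c})$ is $\mu_{A^S}^{\otimes2}$, which converges to $\mu^{\otimes2}$. Finite sums of such products are dense in $L^p(\mu^{\otimes2})$. This proves (c). ∎

Let $\mathbf f$ be regular and $H(X)=N\sum_S\operatorname{tr}f_S(X^S)$. On $\mathbb H$,
$$\nabla H(X)=\Pi\sum_Sf_S'(X^S)^S,\qquad\nabla H(0)=0,\qquad m\gamma\preceq\nabla^2H\preceq m\gamma^{-1}.$$
Integration by parts gives $\mathbb E\langle\nabla H(X),X\rangle=N^2-1$ under $\pi_{\mathbf f}$. Hence
$$\|X\|_2^2\le(m\gamma)^{-1}.\tag{3.4}$$

Let $(X_t)_{t\in\mathbb R}$ be the stationary solution of
$$dX_t=-\nabla H(X_t)\,dt+\sqrt2\,\Pi\,dB_t .$$
Each $X_t$ has law $\pi_{\mathbf f}$.

**Lemma 3.4.** *Each $X_t$ is approximable.*

*Proof.* Start a second solution from $0$ at time $t-t_0$, with the same noise. By strong convexity and (3.4), its distance from $X_t$ in $\|\cdot\|_2$ is at most $Ce^{-m\gamma t_0}$.

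The drift is $m\gamma^{-1}$-Lipschitz and $\|B_{t+\delta}-B_t\|_2=\sqrt\delta$. By Gronwall's lemma, the Euler scheme of step $\delta$ approximates the second solution within $C(t_0)\sqrt\delta$, uniformly in $N$. The Euler iterates are approximable by Lemma 3.3(b). ∎

Proposition 3.1(a) now follows from Lemma 3.3(a), since $\tau(X^S)=0$ and $\tau((X^S)^2)=\tau(X^2)$.

For a test function $\phi$, let $\phi^{[1]}(u,u')=\frac{\phi(u)-\phi(u')}{u-u'}$, extended by $\phi'$ on the diagonal. The differential of $X\mapsto\phi(X^S)^S$ at $X_t$ is
$$D_\phi^S(t)=\phi^{[1]}\big(L^S_{X_t},L^{S^c}_{X_t}\big).$$
This operator is self-adjoint, with norm at most $\|\phi'\|_\infty$.

**Corollary 3.5.** *All joint moments of the operators $D_\phi^S(t)$ under $\varphi_N$ converge. In the limit, the families $\{D_\phi^S(t)\}_{\phi,t}$ indexed by $S\in\mathcal S$ are free.*

*Proof.* By Lemmas 3.3(c) and 3.4, each $D^S_\phi(t)$ is approximated in any $L^p$ by elements of $\mathcal B_S$. By Hölder's inequality, both conclusions of Lemma 3.2(a) pass to these operators. ∎

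### 3.3. Proof of Proposition 3.1(b)

**Step 1. Covariances as time integrals.** Let $U_t=\partial X_t/\partial X_0$ and $h(t)=\sum_{S'\in\mathcal S}D^{S'}_{f'_{S'}}(t)$. On $\mathbb H$ we have $\dot U_t=-\Pi h(t)\Pi U_t$, so $\|U_t\|\le e^{-m\gamma t}$.

For smooth Lipschitz functions $\xi,\zeta$ on $\mathbb H$, the Helffer–Sjöstrand formula [HS] reads
$$\operatorname{Cov}(\xi,\zeta)=\int_0^\infty\mathbb E\big\langle\nabla\xi(X_t),U_t\nabla\zeta(X_0)\big\rangle\,dt.$$
It follows by integrating the time derivative of $\mathbb E[\xi(X_t)\zeta(X_0)]$.

The matrices $\Pi[\phi(X^S)^S]$ and $\Pi[\psi(X^T)^T]$ have mean zero, because their means are traceless and commute with all local unitaries. Summing the formula over their coordinates gives
$$\mathbb E\,\tau\big(\Pi[\phi(X^S)^S]\,\Pi[\psi(X^T)^T]\big)=\int_0^\infty\varphi_N\big(\Pi a(t)\Pi\,U_t\,\Pi b(0)\Pi\big)\,dt,\tag{3.5}$$
where $a=D_\phi^S$ and $b=D_\psi^T$.

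Expand $U_t$ in its Dyson series, which converges in norm uniformly in $N$. Since $1-\Pi$ has rank one, deleting the projections changes the normalized trace of each term by $O(N^{-2})$. By Corollary 3.5, the integrand of (3.5) converges to
$$r_{ab}(t)=\sum_{n\ge0}(-1)^n\int_{t>t_1>\dots>t_n>0}\varphi\big(a(t)h(t_1)\cdots h(t_n)b(0)\big)\,dt_1\cdots dt_n .$$

The integrand is bounded by $Ce^{-m\gamma t}$. Hence the Laplace transform $\hat r_{ab}(z)$ is analytic for $\operatorname{Re}z>-m\gamma$, and $\mathsf C_{S,T}(\phi,\psi)=\hat r_{ab}(0)$. Replacing $\phi$ or $\psi$ by the identity function replaces $a$ or $b$ by $1$. Thus
$$\hat r_{a1}(0)=\int u\phi\,d\mu_S,\qquad\hat r_{1b}(0)=\int u\psi\,d\mu_T,\qquad\hat r_{11}(0)=v.\tag{3.6}$$

**Step 2. Boolean cumulants.** Realize the limiting free families on the free product Hilbert space [VDN]
$$\mathbb C\Omega\oplus\bigoplus_{n\ge1}\ \bigoplus_{S_1\ne S_2\ne\dots\ne S_n}\mathcal K_{S_1}\otimes\cdots\otimes\mathcal K_{S_n},\qquad\varphi=\langle\Omega,\cdot\,\Omega\rangle.$$
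Let $Q$ be the projection onto $\Omega^\perp$, and set
$$\beta(y_0,\dots,y_n)=\langle\Omega,y_0Qy_1Q\cdots Qy_n\Omega\rangle.$$
Abbreviate $a=a(t)$, $h_j=h(t_j)$ and $b=b(0)$.

Let $\mathcal K^{(T)}$ be the sum of the summands whose last index is $T$. It contains $Qb\Omega$, and it is preserved by every $Qh_j$. It is orthogonal to $a\Omega\in\mathbb C\Omega\oplus\mathcal K_S$, because $S\ne T$. Therefore $\beta(a,h_1,\dots,h_n,b)=0$.

Insert $Q+(1-Q)$ between consecutive factors of a moment. Sorting the terms by the first and last occurrence of $1-Q$ gives
$$\begin{aligned}\varphi(ah_1\cdots h_nb)&=\sum_{0\le p\le q\le n}\beta(a,h_1,\dots,h_p)\,\varphi(h_{p+1}\cdots h_q)\,\beta(h_{q+1},\dots,h_n,b),\\ \varphi(ah_1\cdots h_n)&=\sum_{0\le p\le n}\beta(a,h_1,\dots,h_p)\,\varphi(h_{p+1}\cdots h_n),\\ \varphi(h_1\cdots h_nb)&=\sum_{0\le q\le n}\varphi(h_1\cdots h_q)\,\beta(h_{q+1},\dots,h_n,b).\end{aligned}\tag{3.7}$$

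**Step 3. Laplace transforms.** In $\hat r_{ab}(z)$, use as variables the $n+1$ gaps between the times $t,t_1,\dots,t_n,0$. By stationarity, each factor in (3.7) depends only on the gaps between its own arguments. The integrals therefore factor. For $z>m\gamma^{-1}$ all series converge absolutely, and
$$\hat r_{ab}=\mathsf A\,\hat r_{11}\,\mathsf B,\qquad\hat r_{a1}=\mathsf A\,\hat r_{11},\qquad\hat r_{1b}=\hat r_{11}\,\mathsf B.$$
Here $\mathsf A(z)$ is the sum over $p\ge0$ of $(-1)^p$ times the Laplace transform of $\beta(a,h_1,\dots,h_p)$ in its $p$ gaps. The function $\mathsf B(z)$ is defined in the same way from $\beta(h_1,\dots,h_p,b)$.

Thus $\hat r_{11}\hat r_{ab}=\hat r_{a1}\hat r_{1b}$ for large $z$. By analyticity the same holds at $z=0$. In view of (3.6), this is (3.1). ∎

## 4. Free energy of the smoothed model

We now prove Theorem 1.5 with regular potentials in place of admissible ones. Section 4.1 identifies the limiting spectra. Section 4.2 shows that they solve the variational problem (1.4), and Section 4.3 concludes by interpolation.

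### 4.1. The limiting spectra

**Lemma 4.1.** *In Proposition 3.1 we have $v>0$. There are numbers $\alpha_S\ge0$ with $\sum_S\alpha_Sv=m-1$ such that $\mu_S$ is the unique minimizer of*
$$\mu\mapsto\int\Big(f_S+\frac{\alpha_S}2u^2\Big)d\mu-\Sigma(\mu)$$
*among centered measures with finite second moment.*

*Proof.* Integrate by parts against the vector field $\Pi[\phi(X^S)^S]$, divide by $N^2$ and let $N\to\infty$. With $\ell_S=\int f_S'\,d\mu_S$, this gives
$$\int\phi\,(f_S'-\ell_S)\,d\mu_S+\sum_{T\ne S}\mathsf C_{S,T}(\phi,f_T')=\iint\phi^{[1]}\,d\mu_S\,d\mu_S.\tag{4.1}$$

Put $a_T=\int uf_T'\,d\mu_T$. It is nonnegative because $\mu_T$ is centered and $f_T'$ is increasing. For $\phi(u)=u$, equation (4.1) reads $\sum_Ta_T=1$, so $v>0$. Set $\alpha_S=(1-a_S)/v$. Then $\alpha_S\ge0$ and $\sum_S\alpha_Sv=m-1$. By (3.1), equation (4.1) becomes
$$\int V'\phi\,d\mu_S=\iint\phi^{[1]}\,d\mu_S\,d\mu_S,\qquad V(u)=f_S(u)+\frac{\alpha_S}2u^2-\ell_Su .$$

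The rest is a standard one-matrix argument. Define
$$\mathsf g(z)=\int\frac{\mu_S(du)}{u-z},\qquad R(z)=\int\frac{V'(u)-V'(z)}{u-z}\,\mu_S(du).$$
The function $R$ is entire and bounded on $\mathbb R$. Taking $\phi(u)=(u-z)^{-1}$ gives $(2\mathsf g+V')^2=V'^2-4R$. Hence $\mathsf g$ extends continuously to $\mathbb R$ from above, and $\mu_S$ has the compactly supported density $\frac1{2\pi}\sqrt{(4R-V'^2)_+}$.

The function $\mathcal U(u)=V(u)-2\int\log|u-u'|\,\mu_S(du')$ has the continuous derivative $V'+2\operatorname{Re}\mathsf g$. This derivative vanishes on the support and is strictly increasing on each component of its complement. So the support is an interval, on which $\mathcal U$ equals its minimum. By (Σ1), $\mu_S$ is the unique minimizer of $\int V\,d\mu-\Sigma(\mu)$. The linear term of $V$ does not contribute on centered measures. ∎

### 4.2. Global minimality

We use the following inequality of Cordero-Erausquin, Fradelizi and Maurey [CFM]. If a probability measure on $\mathbb R^n$ has density $e^{-W}$ with $\nabla^2W\succeq\alpha>0$, and $\mathbb E\nabla\xi=0$, then
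$$\operatorname{Var}\xi\le\frac1{2\alpha}\mathbb E|\nabla\xi|^2.\tag{4.2}$$

**Lemma 4.2.** *The infimum in (1.4) is attained at the variance $v$ and the measures $\mu_S$ of Proposition 3.1.*

*Proof.* Fix $S$. For $\alpha>0$, let $\mathsf e(\alpha)$ be the minimum of $\int(f_S+\alpha u^2/2)\,d\mu-\Sigma(\mu)$ over centered measures. Let $\mathsf v(\alpha)$ be the second moment of the minimizer. By Lemma 4.1 with $m=1$, this minimizer exists, and $\mathsf v(\alpha)=\lim N^{-2}\mathbb E|X|^2$ in the model with the single potential $f_S+\alpha u^2/2$.

In that model $\mathbb EX=0$. So (4.2) applies to $\xi=|X|^2$, and
$$\frac d{d\alpha}\big(\alpha\,\mathbb E|X|^2\big)=\mathbb E|X|^2-\frac\alpha2\operatorname{Var}|X|^2\ge0.$$
Thus $\alpha\mathsf v(\alpha)$ is nondecreasing. The concave function $\mathsf e$ has supergradient $\mathsf v/2$, so for all $\alpha,\alpha'>0$,
$$\mathsf e(\alpha')-\mathsf e(\alpha)=\frac12\int_\alpha^{\alpha'}\mathsf v\ \ge\ \frac{\alpha\mathsf v(\alpha)}2\log\frac{\alpha'}\alpha.$$

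Let $v'>0$. If $\alpha_S>0$, take $\alpha=\alpha_S$ and $\alpha'=\alpha_Sv/v'$. Since $\mathsf v(\alpha_S)=v$, we obtain
$$E_{f_S}(v')\ge\mathsf e(\alpha')-\frac{\alpha'v'}2\ge\int f_S\,d\mu_S-\Sigma(\mu_S)-\frac{\alpha_Sv}2\log\frac{v'}v.$$
If $\alpha_S=0$, the inequality between the outer terms is immediate from Lemma 4.1. Now sum over $S$ and use $\sum_S\alpha_Sv=m-1$. ∎

### 4.3. Interpolation

**Proposition 4.3.** *If $\mathbf f$ is regular, then $F_N(\mathbf f)\to\mathcal F(\mathbf f)\in\mathbb R$.*

*Proof.* For $\lambda\in[0,1]$, let $\mathbf f_\lambda=\big(\lambda f_S+(1-\lambda)u^2/(2m)\big)_S$. These tuples are regular with a common $\gamma$. Let $\mu_S^\lambda$ be their limiting spectra. By Proposition 3.1(a) and (3.4), $\partial_\lambda F_N(\mathbf f_\lambda)$ converges boundedly to
$$\sum_S\int\Big(f_S-\frac{u^2}{2m}\Big)d\mu_S^\lambda.$$
By Lemma 4.2, this number is a supergradient of the concave function $\lambda\mapsto\mathcal F(\mathbf f_\lambda)$. Integrating in $\lambda$ gives
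$$F_N(\mathbf f)-F_N(\mathbf f_0)\to\mathcal F(\mathbf f)-\mathcal F(\mathbf f_0).$$

By normalization, $F_N(\mathbf f_0)=0$. At $\lambda=0$ every $\mu_S$ is the semicircle law of variance one, so $\mathcal F(\mathbf f_0)=\frac12+\frac m4-\frac{m+2}4=0$. ∎

## 5. Proofs of the main theorems

We first combine Sections 2 and 4. We then solve the one-matrix problem with a hard wall and derive the explicit formulas.

### 5.1. Proof of Theorem 1.5

Fix $\eta>0$. For $\varepsilon\le1$, the functions $M_\varepsilon f_S^\eta$ have second derivative between $\eta'=2\eta/(1+2\eta)$ and $\varepsilon^{-2}$ almost everywhere. Convolution with a Gaussian of variance $\delta$ makes them regular and changes them uniformly by at most $\delta/(2\varepsilon^2)$. Hence Proposition 4.3 gives
$$F_N(M_\varepsilon\mathbf f^\eta)\to\mathcal F(M_\varepsilon\mathbf f^\eta).$$

We claim that $\mathcal F(M_\varepsilon\mathbf f^\eta)\uparrow\mathcal F(\mathbf f^\eta)$ as $\varepsilon\downarrow0$. Monotonicity gives one inequality, and $\mathcal F(\mathbf f^\eta)<\infty$ by testing with narrow semicircle laws.

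For the other inequality, take almost minimizers $(v_\varepsilon,(\mu_S^\varepsilon))$ in (1.4). We may take $v_\varepsilon$ to be the largest second moment of the $\mu_S^\varepsilon$. By (Σ3), their value is at least $\frac{\eta'}2v_\varepsilon-\frac12\log v_\varepsilon-C$. So $v_\varepsilon$ stays in a compact subset of $(0,\infty)$. Along a subsequence, $v_\varepsilon\to v$ and $\mu_S^\varepsilon\to\mu_S\in\mathcal M_v$ weakly. For each fixed $\varepsilon_0$,
$$\liminf_{\varepsilon\downarrow0}\int M_\varepsilon f_S^\eta\,d\mu_S^\varepsilon\ge\int M_{\varepsilon_0}f_S^\eta\,d\mu_S .$$
Letting $\varepsilon_0\downarrow0$ and using (Σ2) proves the claim.

Proposition 2.2, applied to $\mathbf f^\eta$, now gives $F_N(\mathbf f^\eta)\to\mathcal F(\mathbf f^\eta)\in\mathbb R$. By Proposition 2.3, every limit point of $F_N(\mathbf f)$ lies in
$$\big[\mathcal F(\mathbf f^\eta)-C\sqrt\eta,\ \mathcal F(\mathbf f^\eta)\big].$$
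Finally, $\mathcal F(\mathbf f^\eta)\downarrow\mathcal F(\mathbf f)$ as $\eta\downarrow0$, by exchanging the order of the infima. ∎

### 5.2. The hard wall

**Lemma 5.1.** *For $\ell,v>0$, we have $E_{w_\ell}(v)=\Psi(\ell/\sqrt v)-\frac12\log v+\frac14$.*

*Proof.* By scaling we may take $v=1$. For $\ell\ge2$ the claim is (Σ3). For $\theta\in[0,1]$, consider the probability measure on $[-2,2]$ given by
$$\nu_\theta(du)=\frac1{2\pi}\Big[(1-\theta)\sqrt{4-u^2}+\theta\sqrt{\frac{2-u}{2+u}}\,\Big]du.$$
It has mean $-\theta$ and variance $q=1+\theta-\theta^2$. With $u=2\cos\omega$, it becomes $\pi^{-1}(1-\theta\cos\omega-(1-\theta)\cos2\omega)\,d\omega$ on $[0,\pi]$.

The expansion $\log|u-u'|=-2\sum_{n\ge1}n^{-1}\cos n\omega\cos n\omega'$ gives
$$\Sigma(\nu_\theta)=-\frac{\theta^2}2-\frac{(1-\theta)^2}4$$
and
$$2\int\log|u-u'|\,\nu_\theta(du')=\theta u+(1-\theta)\Big(\frac{u^2}2-1\Big),\qquad|u|\le2.\tag{5.1}$$

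The left side of (5.1) is $C^1$ at $u=2$ and concave on $(2,\infty)$, while the right side is convex. So the left side is at most the right side for $u>2$. By (Σ1), $\nu_\theta$ maximizes $\Sigma$ among measures on $[-2,\infty)$ with mean $-\theta$ and variance at most $q$. When $\theta=1$, no bound on the variance is needed.

Centering $\nu_\theta$ and dividing by $\sqrt q$ gives the minimizer for $\ell=y(\theta)$. Its value is $\frac12\log q-\Sigma(\nu_\theta)=\Psi(\ell)+\frac14$. Centering $\nu_1$ and multiplying by $\ell\le1$ gives the remaining case, with value $\frac12-\log\ell$. ∎

Differentiating (1.3) gives
$$\frac{d\log y}{d\theta}=-\frac{4-3\theta}{2q(2-\theta)},\qquad\frac{d\Psi}{d\theta}=\frac{\theta^2(4-3\theta)}{2q}.$$
Therefore
$$-y\Psi'(y)=\theta^2(2-\theta)\qquad\text{for }y=y(\theta).\tag{5.2}$$
In particular, $\Psi$ is nonincreasing and is positive exactly on $(0,2)$.

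### 5.3. Proof of Theorems 1.3 and 1.2

*Proof of Theorem 1.3.* Since $\operatorname{tr}X=0$, the probability in the theorem equals
$$Z_N\big(g_{s/N},(w_{1-x_S})_{S\in\mathcal S^*}\big)\big/Z_N(g_{s/N}),$$
where the denominator uses the family $\{\varnothing\}$. Both tuples are admissible.

We first check that $s/N$ may be replaced by $c$. In both cases $F_N$ is nondecreasing in $c$. Its limit is finite and concave on $(1,\infty)$, hence continuous there. It is also continuous at $c=1$. Indeed, dilating $\mu_\varnothing$ by $\lambda<1$ keeps it in $\mathcal M_v$, costs $-\log\lambda$, and makes $\int g_c\,d\mu_\varnothing$ tend to $0$ as $c\downarrow1$. Monotone functions with a continuous pointwise limit converge locally uniformly, which justifies the replacement.

By Theorem 1.5 and Lemma 5.1, the two free energies converge to
$$\inf_v\Big\{E_{g_c}(v)+\sum_{S\in\mathcal S^*}\Psi\Big(\frac{1-x_S}{\sqrt v}\Big)\Big\}-\frac34\qquad\text{and}\qquad\inf_vE_{g_c}(v)-\frac34.$$
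Their difference is (1.2). By Prékopa's theorem the probability is log-concave in $x$ for each $N$, so $\Phi_c$ is convex.

The Marchenko–Pastur law of mean one and variance $1/c$ is the equilibrium measure of $cu-(c-1)\log u$ on $[0,\infty)$. Its centered version is therefore the unique minimizer of $\int g_c\,d\mu-\Sigma(\mu)$ among centered measures. By (Σ2), the nonincreasing function $\mathcal R_c$ is positive exactly on $(0,1/c)$.

Let $\ell=1-\max_Sx_S$. If $\ell\sqrt c\ge2$, then $v=1/c$ gives $\Phi_c(x)=0$. Otherwise choose $v_0\in(\ell^2/4,1/c)$. Treating $v\le v_0$ and $v\ge v_0$ separately gives
$$\Phi_c(x)\ge\min\big\{\mathcal R_c(v_0),\Psi(\ell/\sqrt{v_0})\big\}>0 .\qquad∎$$

*Proof of Theorem 1.2.* By Lemma 5.1 and (5.2), $\inf_vE_{w_1}(v)=\frac12$. Hence $\mathcal R_1(v)=\Psi(v^{-1/2})-\frac12\log v-\frac14$. With $y=v^{-1/2}$, Theorem 1.3 gives the rate
$$\Phi_1(0)=\inf_{y>0}\{m\Psi(y)+\log y\}-\frac14,$$
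which is positive because $0>1-2/\sqrt1$.

The function in braces decreases on $(0,1]$ and increases on $[2,\infty)$. On $[1,2]$, by (5.2), its derivative with respect to $\log y$ is $1-m\theta^2(2-\theta)$. Since $\theta^2(2-\theta)$ increases from $0$ to $1$ on $[0,1]$, the minimum is attained at the unique solution of $m\theta^2(2-\theta)=1$. Substituting (1.3) gives (1.1). ∎
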